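\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noline,noend,ruled]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{mainagain}{Theorem \ref{thm:CST}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\CST}{\mathit{CST}}
\newcommand{\ST}{\mathit{ST}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\OvOcc}{\mathit{OvOcc}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\cv}{\mathit{cv}}
\newcommand{\ov}{\mathit{ov}}
\newcommand{\nov}{\mathit{nov}}
\newcommand{\gap}{\mathit{gap}}
\newcommand{\lca}{\mathit{lca}}
\newcommand{\pos}{\mathit{pos}}
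\newcommand{\half}{\mathit{half}}
\newcommand{\base}{\mathit{base}}
\newcommand{\parent}{\mathit{parent}}
\newcommand{\Top}{\mathit{top}}
\newcommand{\Bot}{\mathit{bot}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\out}{\mathsf{output}}
\def\dd{\mathinner{.\,.}}

\title{A Simpler Linear Time Construction of Cover Suffix Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cover Suffix Tree (CST) extends the suffix tree of a length-$n$ string $T$ so that one can read off, for any substring, how many positions of $T$ its occurrences cover.
Kociumaka et al.\ (\emph{Algorithmica}, 2015) built it in $\Oh(n\log n)$ time, and Radoszewski (ESA 2023) in $\Oh(n)$ time over an integer alphabet.
The linear-time algorithm computes the runs of $T$ and propagates counters along the tree of suffix links and along a graph of cyclic rotations.

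We give a shorter proof of the linear bound that uses none of these three objects.
Once the squares of $T$ and their halves are nodes of the suffix tree, all annotations are obtained by one top-down pass, with at most one lowest common ancestor query per node, and one bottom-up summation.
The idea is to group occurrences of primitively rooted squares by the tree edge on which their period breaks; each edge receives at most one group.
The same grouping gives a linear-space index that reports, in optimal time, the overlapping consecutive occurrences of a pattern whose gap lies in a query interval.
\end{abstract}

\section{Introduction}\label{sec:intro}
The Cover Suffix Tree $\CST(T)$ of a string $T$ is an annotated refinement of its suffix tree $\ST(T)$.
Kociumaka, Pissis, Radoszewski, Rytter and Wale\'n~\cite{KPRRW15} introduced it to find short substrings whose occurrences cover a large part of $T$, and constructed it in $\Oh(n\log n)$ time for $n=|T|$.
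Radoszewski~\cite{Rad23} reduced the time to $\Oh(n)$ for strings over an \emph{integer alphabet} $\{0,\ldots,n^{\Oh(1)}\}$.
We give a simpler proof of his theorem, under the same assumptions.

\subsection{Cover Suffix Tree}
We identify each node of a trie with the string that it spells.
A \emph{square} is a non-empty string $X^2=XX$, and $X$ is its \emph{half}.
Following~\cite{Rad23}, the explicit nodes of $\CST(T)$ are those of $\ST(T)$ together with the halves of all squares occurring in $T$.

Two positions $i<j$ form a \emph{consecutive occurrence} of a string $S$ if $S$ starts at both of them and nowhere in between.
Its \emph{gap} is $j-i$, and it is \emph{overlapping} if the gap is smaller than $|S|$.
Every explicit node $S$ of $\CST(T)$ stores two numbers:
\begin{itemize}
\item $\cv(S)$, the number of positions of $T$ that lie in some occurrence of $S$;
\item $\nov(S)$, the number of consecutive occurrences of $S$ that are not overlapping, increased by one.
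\end{itemize}
They determine the coverage of the remaining substrings, as $\cv$ drops by $\nov(S)$ with every step to an implicit node on the edge above $S$~\cite{KPRRW15}.

\begin{theorem}[first proved in \cite{Rad23}]\label{thm:CST}
Given a string $T$ of length $n$ over an integer alphabet, $\CST(T)$ can be built in $\Oh(n)$ time.
\end{theorem}

The difficulty is in the annotations, that is, in counting the overlapping consecutive occurrences of every node and summing their gaps.
In~\cite{Rad23} these occurrences are grouped by runs (maximal periodic fragments).
A run affects a ``triangle'' of nodes, which is spread over many branches of the tree.
One side of the triangle is a path in the tree of suffix links.
Another is a walk in a graph of rotations of square halves, and this walk may wind around a cycle many times.
Each side needs its own counting procedure, and the results are then combined in the CST.

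We group the occurrences differently.
An overlapping consecutive occurrence $(i,i+p)$ comes from a square $X^2$ at position $i$, with $X$ primitive and $|X|=p$.
On the way from $X^2$ down to the leaf of position $i$, the period $p$ breaks on some edge.
All leaves below this edge affect \emph{the same vertical path}, and the edge determines $p$.
So the whole computation amounts to adding a weight to at most one path per edge (Algorithm~\ref{alg:main}).

Like~\cite{Rad23}, we obtain the shape of the tree from known algorithms for suffix trees, distinct squares and weighted ancestors.
Squares are hard to avoid here, since building the CST is at least as hard as listing the distinct primitively rooted squares~\cite{KPRRW15}.
After this step our only tool is the lowest common ancestor query.

\paragraph{What is borrowed.}
The link between consecutive occurrences and primitively rooted squares is classical~\cite{AP83,Cro81}, and our Lemma~\ref{lem:overlap} is a run-free form of the key lemma of~\cite{Rad23}.
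Marking squares and their halves in the suffix tree goes back to~\cite{GS04,BIK17}; we do it as in~\cite{Rad23}.
The coverage formula (Observation~\ref{obs:cv}) is from~\cite{KPRRW15}, and recovering the counts as subtree sums is also done in~\cite{Rad23}.
Cohen and Porat~\cite{CP09} used paths of periodic nodes of the suffix tree for non-overlapping indexing.
Our contribution is the grouping by edges and the resulting algorithm (Lemmas~\ref{lem:exit} and~\ref{lem:alg}).

\subsection{Applications}
Several linear-time algorithms use the CST as a black box, so they inherit the simplification.
They compute shortest partial covers~\cite{KPRRW15,Rad23}, shortest partial seeds~\cite{KPRRW18} and a representation of all seeds~\cite{KPRRW15}.

Navarro and Thankachan~\cite{NT16} report the consecutive occurrences of a length-$m$ pattern with gap in a query interval $[\alpha\dd\beta]$ in $\Oh(m+\out)$ time and $\Oh(n\log n)$ space, where $\out$ is the number of pairs reported.
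In~\cite{Rad23}, runs and two layers of range minimum queries reduce the space to $\Oh(n)$ when $\beta<m$ and there is no lower bound $\alpha$.
Our grouping needs only sorted lists, and it allows any $\alpha$.

\begin{theorem}\label{thm:index}
There is an $\Oh(n)$-space index that, given a pattern of length $m$ and integers $1\le\alpha\le\beta<m$, reports its consecutive occurrences in $T$ with gap in $[\alpha\dd\beta]$ in $\Oh(m+\out)$ time.
It can be built in $\Oh(n)$ time, worst-case over a constant alphabet and expected over an integer alphabet.
\end{theorem}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes the notation and states the results that we cite.
Section~\ref{sec:CST} proves Theorem~\ref{thm:CST}, and Section~\ref{sec:index} derives Theorem~\ref{thm:index}.
Section~\ref{sec:concl} has closing remarks.

\section{Preliminaries}\label{sec:prelim}
\subsection{Strings}
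We work in the word RAM model.
Positions are numbered from $1$, and $T[i\dd j)$ stands for $T[i]\cdots T[j-1]$.
We append the usual end marker to the text once and for all, so $T[n]=\#$ occurs nowhere else.
This does not affect the occurrences of substrings of the original text.

Let $\Occ(S)\subseteq[1\dd n]$ be the set of positions at which $S$ starts in $T$, and let $\occ(S)=|\Occ(S)|$.
Let $\OvOcc(S)$ be the set of overlapping consecutive occurrences of $S$, and put
\[
\ov(S)=|\OvOcc(S)|,\qquad \gap(S)=\sum_{(i,j)\in\OvOcc(S)}(j-i).
\]

An integer $p\ge1$ is a \emph{period} of $W$ if $W[k]=W[k+p]$ for all $k\in[1\dd |W|-p]$.
A period of $W$ is thus a period of each prefix of $W$.
A non-empty string is \emph{primitive} if it is not of the form $Y^k$ with $k\ge2$.
Every non-empty string is a power of a primitive one.

\begin{lemma}[Synchronization, see \cite{CHL07}]\label{lem:sync}
A primitive string $X$ occurs in $X^2$ only as a prefix and as a suffix.
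\end{lemma}

\begin{theorem}[\cite{FS98} and \cite{BIK17,CIKRRW14}]\label{thm:squares}
The text $T$ contains $\Oh(n)$ distinct squares. Over an integer alphabet, the position and length of one occurrence of each can be found in $\Oh(n)$ total time.
\end{theorem}

\subsection{Compact tries}
The suffix tree $\ST(T)$ is the compact trie of the suffixes $\ell_i=T[i\dd n]$, $1\le i\le n$, which are its leaves.
From now on \emph{node} means explicit node, and every node counts as its own ancestor and descendant.
In $\ST(T)$, and in any tree obtained by subdividing its edges, a node $u$ is an ancestor of a node $v$ exactly when $u$ is a prefix of $v$.
Hence $\Occ(v)$ consists of the indices of the leaves below $v$, and the lowest common ancestor $\lca(\ell_i,\ell_j)$ is the longest common prefix of $\ell_i$ and $\ell_j$.

\begin{theorem}\label{thm:tools}
Let $T$ be a length-$n$ string over an integer alphabet.
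\begin{enumerate}
\item[(a)] $\ST(T)$ can be built in $\Oh(n)$ time~\cite{Far97}.
\item[(b)] Given $q$ pairs $(i,d)$ with $1\le d\le|\ell_i|$, one can find for each of them the highest ancestor $v$ of $\ell_i$ in $\ST(T)$ with $|v|\ge d$, in $\Oh(n+q)$ total time~\cite{KKRRW20}.
\item[(c)] After linear-time preprocessing of a rooted tree, each $\lca$ query takes $\Oh(1)$ time~\cite{HT84,BF00}.
\end{enumerate}
\end{theorem}

\section{Construction of the Cover Suffix Tree}\label{sec:CST}
\subsection{Building the tree}
Let $\T$ be the tree obtained from $\ST(T)$ by making explicit all squares of $T$ \emph{and} all their halves.
It contains every node of $\CST(T)$.
For a node $v$ of $\T$, let $\pos(v)$ be an arbitrary element of $\Occ(v)$.
Let $\half(v)$ point to the half of $v$ if $v$ is a square, and be $\nil$ otherwise.

\begin{lemma}\label{lem:tree}
The tree $\T$, with $|v|$, $\occ(v)$, $\pos(v)$ and $\half(v)$ stored at each node $v$, can be built in $\Oh(n)$ time.
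\end{lemma}
\begin{proof}
Build $\ST(T)$ and list the distinct squares (Theorems~\ref{thm:tools}(a) and~\ref{thm:squares}).
For each listed square $T[i\dd i+2p)$, submit the pairs $(i,p)$ and $(i,2p)$ to Theorem~\ref{thm:tools}(b).
An answer $v$ to $(i,d)$ places the requested string at depth $d$ on the edge entering $v$, possibly at $v$ itself.
Radix sort the $\Oh(n)$ pairs $(v,d)$ and subdivide each edge at its distinct requested depths.
Every request now knows its node, which gives the pointers $\half$.
The values $\occ$ and $\pos$ are computed bottom-up.
\end{proof}

\subsection{Grouping overlapping consecutive occurrences}
Call a pair $(i,p)$ a \emph{tandem} if $T[i\dd i+2p)=X^2$ for a primitive string $X$.

\begin{lemma}\label{lem:overlap}
We have $(i,i+p)\in\OvOcc(S)$ if and only if $(i,p)$ is a tandem and $S$ is a prefix of $\lca(\ell_i,\ell_{i+p})$ longer than $p$.
\end{lemma}
\begin{proof}
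Both conditions imply that $|S|>p$ and that $S$ occurs at $i$ and $i+p$, so assume this.
Then $F=T[i\dd i+p+|S|)$ has period $p$ and begins with $X^2$, where $X=S[1\dd p]$.
It remains to show that $S$ occurs strictly between $i$ and $i+p$ if and only if $X$ is not primitive.
If $X=Y^k$ with $k\ge2$, then $F$ has period $|Y|<p$, so $S$ occurs at $i+|Y|$.
Conversely, if $S$ occurs strictly between $i$ and $i+p$, then so does its prefix $X$, and $X$ is not primitive by Lemma~\ref{lem:sync}.
\end{proof}

The number of tandems can be superlinear, so we handle them in groups.
Call $X$ a \emph{base} of a string $W$ if $X$ is primitive, $X^2$ is a prefix of $W$, and $|X|$ is a period of $W$.
\emph{A string has at most one base.}
Indeed, if $X$ and $Y$ were bases with $|Y|<|X|$, then $X^2$ would have period $|Y|$, so $X$ would occur in $X^2$ at position $|Y|+1$, contrary to Lemma~\ref{lem:sync}.

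A node $v$ of $\T$ is an \emph{exit} if its parent has a base $X$ and $|X|$ is not a period of $v$.
We then write $\Top(v)=X$. This is a node of $\T$, being the half of a square.

\begin{lemma}\label{lem:exit}
\begin{enumerate}
\item[(a)] For each tandem $(i,p)$, exactly one exit $v$ satisfies $i\in\Occ(v)$ and $|\Top(v)|=p$.
\item[(b)] If $v$ is an exit and $p=|\Top(v)|$, then $(i,p)$ is a tandem for every $i\in\Occ(v)$, and the node $\lca(\ell_i,\ell_{i+p})$ is the same for all these $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $T[i\dd i+2p)=X^2$ and consider the path in $\T$ from $X^2$ down to $\ell_i$.
Its first node has period $p$. Its last node does not, because it ends with $\#$.
Periods pass to prefixes, so the nodes with period $p$ form a proper initial segment of the path.
These are exactly the ancestors of $\ell_i$ that have a base of length $p$.
Hence the first node after the segment is the required exit, and there is no other.

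(b) The string $v$ begins with $\Top(v)^2$, so $(i,p)$ is a tandem.
As $p$ is not a period of $v$, there is a smallest $k\le|v|-p$ with $v[k]\ne v[k+p]$.
Since $\ell_i$ begins with $v$ and $\ell_{i+p}$ begins with $v[p+1\dd|v|]$, their longest common prefix is $v[1\dd k)$, whatever $i$ is.
\end{proof}

Denote the node from part (b) by $\Bot(v)$.
It is a descendant of $\Top(v)$, because both $\ell_i$ and $\ell_{i+p}$ begin with $\Top(v)$.
We say that $v$ \emph{spans} a string $S$ if $S$ is a prefix of $\Bot(v)$ longer than $\Top(v)$.
By Lemma~\ref{lem:exit}, the map $(v,i)\mapsto(i,|\Top(v)|)$ is a bijection from occurrences of exits onto tandems.
Lemma~\ref{lem:overlap} therefore takes the following form.

\begin{corollary}\label{cor:group}
As $v$ ranges over the exits that span $S$ and $i$ ranges over $\Occ(v)$, the pairs $(i,i+|\Top(v)|)$ list $\OvOcc(S)$ without repetition. In particular,
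\[
\ov(S)=\sum_{v\text{ spans }S}\occ(v),\qquad
\gap(S)=\sum_{v\text{ spans }S}|\Top(v)|\cdot\occ(v).
\]
\end{corollary}

\begin{example}\label{ex:exits}
The squares of $T=\mathrm{aaabaaaba}\#$ are $\mathrm{a}^2$, $(\mathrm{aaab})^2$ and $(\mathrm{aaba})^2$. The six tandems are shared among four exits:
\begin{center}
\begin{tabular}{l|llll}
exit $v$ & aaab & aaba & $\ell_1$ & $\ell_2$\\\hline
$\Occ(v)$ & $\{1,5\}$ & $\{2,6\}$ & $\{1\}$ & $\{2\}$\\
$\Top(v)$ & a & a & aaab & aaba\\
$\Bot(v)$ & aa & a & aaaba & aaba
\end{tabular}
\end{center}
The first exit spans aa and gives $\OvOcc(\mathrm{aa})=\{(1,2),(5,6)\}$.
The third spans aaaba and gives $\OvOcc(\mathrm{aaaba})=\{(1,5)\}$.
The other two span nothing.
\end{example}

\subsection{Counting overlapping consecutive occurrences}
To find the exits we need the bases.
Because squares are explicit in $\T$, these can be computed top-down, without any primitivity test.

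\begin{lemma}\label{lem:base}
Let $v$ be a node of $\T$ with parent $u$.
If $u$ has a base $X$ and $|X|$ is a period of $v$, then $X$ is the base of $v$.
Otherwise $v$ has a base if and only if it is a square, and then the base is $\half(v)$.
\end{lemma}
\begin{proof}
The first case is immediate.
In the second case, suppose that $v$ has a base $Y$.
Then $Y^2$ is a node of $\T$ and an ancestor of $v$.
If it were an ancestor of $u$, then $Y$ would be the base of $u$ and the first case would apply.
Hence $v=Y^2$.
Conversely, every square $Z^2$ has a base, namely a primitive string of which $Z$ is a power.
\end{proof}

\begin{algorithm}[htb]
\DontPrintSemicolon
$\base[\mathit{root}]:=\nil$;\quad $A[v]:=B[v]:=0$ for all nodes $v$\;
\ForEach{non-root node $v$ of $\T$, top-down}{
  $X:=\base[\parent(v)]$;\quad $\base[v]:=\half(v)$\;
  \If{$X\ne\nil$}{
    $i:=\pos(v)$;\quad $p:=|X|$;\quad $w:=\lca(\ell_i,\ell_{i+p})$\;
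    \eIf{$|w|\ge|v|-p$}{
      $\base[v]:=X$\;
    }{
      add $\occ(v)$ to $A[w]$ and subtract it from $A[X]$\;
      add $p\cdot\occ(v)$ to $B[w]$ and subtract it from $B[X]$\;
    }
  }
}
\ForEach{non-root node $v$ of $\T$, bottom-up}{
  add $A[v]$ to $A[\parent(v)]$ and $B[v]$ to $B[\parent(v)]$\;
}
\caption{Computing $\ov$ and $\gap$.}\label{alg:main}
\end{algorithm}

\begin{lemma}\label{lem:alg}
Algorithm~\ref{alg:main} takes $\Oh(n)$ time and ends with $A[S]=\ov(S)$ and $B[S]=\gap(S)$ for every node $S$ of $\T$.
\end{lemma}
\begin{proof}
Consider the first loop.
Assume inductively that $X$ is the base of $\parent(v)$, or $\nil$ if there is none.
If $X\ne\nil$, then $X^2$ occurs at $i$, so the leaf $\ell_{i+p}$ exists.
The test $|w|\ge|v|-p$ says that $T[i\dd i+|v|-p)=T[i+p\dd i+|v|)$, that is, that $p$ is a period of $v$.
Thus $\base[v]$ is set correctly by Lemma~\ref{lem:base}.
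Moreover, the counters are updated exactly when $v$ is an exit, and then $X=\Top(v)$ and $w=\Bot(v)$.

The second loop replaces the counters of each node $S$ by their sums over the subtree of $S$.
As $\Top(v)$ is an ancestor of $\Bot(v)$, the updates made for an exit $v$ have a net effect on these sums only if the subtree contains $\Bot(v)$ but not $\Top(v)$, which means that $v$ spans $S$.
In that case they contribute $\occ(v)$ to $A[S]$ and $|\Top(v)|\cdot\occ(v)$ to $B[S]$.
The claimed values follow from Corollary~\ref{cor:group}.

The tree has $\Oh(n)$ nodes, all numbers are polynomial in $n$, and each node takes $\Oh(1)$ time by Theorem~\ref{thm:tools}(c).
\end{proof}

\subsection{Computing coverage}
\begin{observation}[cf.\ \cite{KPRRW15}]\label{obs:cv}
For every substring $S$ of $T$ we have $\nov(S)=\occ(S)-\ov(S)$ and $\cv(S)=\gap(S)+|S|\cdot\nov(S)$.
\end{observation}
\begin{proof}
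There are $\occ(S)-1$ consecutive occurrences, which gives the first equality.
For the second, charge each covered position to the last occurrence of $S$ that contains it.
An occurrence at $i$ is charged $j-i$ positions if $(i,j)\in\OvOcc(S)$ for some $j$.
Each of the other $\nov(S)$ occurrences is charged $|S|$ positions.
\end{proof}

\begin{mainagain}
Given a string $T$ of length $n$ over an integer alphabet, $\CST(T)$ can be built in $\Oh(n)$ time.
\end{mainagain}
\begin{proof}
Build $\T$ (Lemma~\ref{lem:tree}), run Algorithm~\ref{alg:main} (Lemma~\ref{lem:alg}), and apply Observation~\ref{obs:cv} at every node.
Then dissolve the added nodes that are not halves of squares.
The values $\cv$ and $\nov$ depend only on the string spelled by a node, so the result is $\CST(T)$.
Each step takes $\Oh(n)$ time.
\end{proof}

\section{Reporting overlapping consecutive occurrences}\label{sec:index}
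This section proves Theorem~\ref{thm:index}; it is not needed for Theorem~\ref{thm:CST}.

\paragraph{Data structure.}
We store $T$ and $\T$, with constant-time access to a child by its first letter.
Over a non-constant alphabet this uses perfect hashing~\cite{FKS84}, which is the only randomized step.
The leaf indices are kept in an array in left-to-right order, so that each set $\Occ(v)$ is a subarray.
Each node $X$ has a list of the exits $v$ with $\Top(v)=X$, ordered by non-increasing $|\Bot(v)|$.
Algorithm~\ref{alg:main} and one radix sort produce all the lists.
The space and the construction time are as claimed.

\paragraph{Queries.}
Given a pattern $S$ of length $m$, compute all its periods in $\Oh(m)$ time~\cite{KMP77} and spell $S$ from the root of $\T$.
If this fails, there is nothing to report.
Otherwise, consider each node $X$ on the way such that $|X|\in[\alpha\dd\beta]$ and $|X|$ is a period of $S$.
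Scan the list of $X$ as long as $|\Bot(v)|\ge m$.
For each such exit $v$, report $(i,i+|X|)$ for all $i\in\Occ(v)$.

\paragraph{Correctness and complexity.}
Let $v$ be an exit with $p=|\Top(v)|<m$.
The string $\Bot(v)$ begins with $\Top(v)$, and it has period $p$ because it occurs at two positions at distance $p$.
Therefore $v$ spans $S$ if and only if $\Top(v)$ is a prefix of $S$, $p$ is a period of $S$, and $|\Bot(v)|\ge m$.
Every requested pair is overlapping, since $\beta<m$.
By Corollary~\ref{cor:group}, the query reports exactly the requested pairs, each of them once.
It opens fewer than $m$ lists, and in each list every inspected exit except possibly the last yields a pair.
The query time is thus $\Oh(m+\out)$.\qed

\section{Conclusions}\label{sec:concl}
All overlapping consecutive occurrences in a string are described by $\Oh(n)$ weighted vertical paths in one tree, and these paths can be read off its edges.
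This reduces the annotation of the Cover Suffix Tree to two traversals.
We do not know whether the same description helps with the question, raised in~\cite{Rad23}, of improving the $\Oh(n\log n)$-time construction of the augmented suffix tree for the string statistics problem~\cite{BLOP02}.

\end{document}
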